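\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cstar}{C^{*}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Homotopies of Constant Cuntz Classes via General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $\Cstar$-algebra of stable rank one and let $a,b\in A_+$ be Cuntz equivalent. We show that, for generic $z$, an explicit piecewise polynomial path through $zaz^*$ joins $a$ to $b$ without leaving their Cuntz class. The argument uses only functional calculus and the Baire category theorem. Together with Lin's dichotomy, it gives a short proof of the theorem of Ouseph and Toms that Cuntz classes in unital, simple, separable, and pure $\Cstar$-algebras are path-connected.
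\end{abstract}
\maketitle

\section{Introduction}

Homotopic projections in a $\Cstar$-algebra are always Murray-von Neumann equivalent. The converse fails in general, but it holds in stable rank one by cancellation and a theorem of Brown \cite{Brown1995}. Under further regularity assumptions, the higher homotopy groups of an equivalence class of projections are also known, through work of Zhang, Jiang, and Hua; see \cite{OusephToms2024} for an account.

Toms raised the corresponding questions for Cuntz classes of positive elements, and answered them for certain simple algebras under hypotheses such as real rank zero and approximate divisibility \cite{Toms2023,Toms2024}. Ouseph and Toms then showed that the noncompact classes of a unital, simple, and $\Z$-stable algebra are contractible \cite{OusephToms2024}. Most recently, they obtained path-connectedness assuming only pureness, the Cuntz semigroup counterpart of $\Z$-stability due to Winter \cite{Winter2012}. Our purpose is to give a short proof of this last result \cite[Theorem~I]{OusephToms2026}:

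\begin{customthm}{I}\label{thm:main}
If $A$ is a unital, simple, separable, and pure $\Cstar$-algebra, then $\{b\in A_+:b\sim a\}$ is path-connected for every $a\in A_+$.
\end{customthm}

The proof in \cite{OusephToms2026}, which is the only earlier one we know, first uses a dichotomy of Lin \cite{Lin2025} to reduce to stable rank one. It then treats compact classes by Brown's theorem. For noncompact classes it realizes prescribed quasitracial spectral measures, decomposes an element along the Cantor set, and concatenates infinitely many unitary paths, each requiring a $K_1$-correction and a rank estimate. We keep the initial reduction and replace everything after it by an elementary proof of a stronger statement:

\begin{customthm}{II}\label{thm:sr1}
If $A$ is any $\Cstar$-algebra of stable rank one, then $\{b\in A_+:b\sim a\}$ is path-connected for every $a\in A_+$.
\end{customthm}

The idea is to pass through a third element. Given $a\sim b$, a generic element of the form $c=zaz^*$ is in general position with respect to both, in the sense that the compressions $aca$ and $bcb$ still lie in the class of $a$. The path is then
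\[a\ \longrightarrow\ aca\ \longrightarrow\ c\ \longrightarrow\ bcb\ \longrightarrow\ b,\]
where the outer arrows are line segments and the inner arrows are quadratic arcs. The proof of Theorem~\ref{thm:sr1} works directly from the definition of Cuntz subequivalence and treats compact and noncompact classes together. It needs no quasitraces, $K$-theory, or structure theory of the Cuntz semigroup.

Section~\ref{sec:preliminaries} fixes notation, states Lin's theorem, and writes down the path. Section~\ref{sec:generic} shows that general position is generic, and Section~\ref{sec:mainproof} deduces the two theorems.

\subsection*{Acknowledgements}

The use of a third element is modeled on the fact that isomorphic direct summands with an endomorphism ring of stable range one have a common complement; see Fuchs \cite{Fuchs1971} and Warfield \cite{Warfield1980}. Lemma~\ref{lem:invertible} is a variant of Rieffel's observation that density of the invertibles implies Bass's stable range condition \cite{Rieffel1983}. The cut-down technique in Proposition~\ref{prop:generic} goes back to R{\o}rdam \cite[Section~2]{Rordam1992}. The line segments in Lemma~\ref{lem:path} and in the purely infinite case also appear in \cite{OusephToms2026}. What we use of these ideas is proved below.

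\subsection*{AI Statement}

This paper, including its proofs, was produced by an AI model.

\section{Preliminaries}\label{sec:preliminaries}

Let $A$ be a $\Cstar$-algebra and let $a,b\in A_+$. The relation $a\precsim b$ means that $a$ lies in the closure of $\{rbr^*:r\in A\}$, and $a\sim b$ means that $a\precsim b\precsim a$. We use the following basic facts without comment. The relation $\precsim$ is reflexive and transitive, and $\{a\in A_+:a\precsim b\}$ is closed. If $a\le\lambda b$ for some scalar $\lambda>0$, then $a\precsim b$. Finally, $rar^*\precsim a$ for every $r\in A$, and $rar^*\sim a$ if $A$ is unital and $r$ is invertible.

For unital $A$, we denote the open set of invertible elements by $\GL(A)$ and identify scalars with multiples of the unit. Such an algebra has stable rank one if $\GL(A)$ is dense in $A$. A nonunital algebra has stable rank one if its unitization does. An algebra is pure if its Cuntz semigroup is almost unperforated and almost divisible. Pureness enters only through the following theorem, which we take in the same form as \cite[Section~4]{OusephToms2026}.

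\begin{theorem}[Lin \cite{Lin2025}]\label{thm:Lin}
A unital, simple, separable, and pure $\Cstar$-algebra either has stable rank one or is purely infinite. In the latter case, all of its nonzero positive elements are Cuntz equivalent.
\end{theorem}

All of our paths in the stable rank one case come from the next lemma.

\begin{lemma}\label{lem:path}
Let $A$ be a unital $\Cstar$-algebra, and suppose that $b,c\in A_+$ satisfy $c\precsim b\precsim bcb$. Then there is a path from $c$ to $b$ in $\{x\in A_+:x\sim b\}$.
\end{lemma}

\begin{proof}
Since $bcb\precsim c$, we have $c\sim bcb\sim b$. The element $g_t=(1-t)+tb$ is positive and invertible for $0\le t<1$, and $g_1=b$. Thus $t\mapsto g_tcg_t$ joins $c$ to $bcb$ within the class of $b$. The line segment from $bcb$ to $b$ also stays in this class, because
\[tb\le(1-t)bcb+tb\le(1+\|b\|\|c\|)\,b\qquad\text{for }0<t\le1.\qedhere\]
\end{proof}

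\section{Generic Invertibility and General Position}\label{sec:generic}

Stable rank one is used only in the following lemma.

\begin{lemma}\label{lem:invertible}
Let $A$ be a unital $\Cstar$-algebra of stable rank one and let $x,y\in A$. If the open set $U=\{z\in A:y+xz\in\GL(A)\}$ is nonempty, then it is dense in $A$.
\end{lemma}

\begin{proof}
Pick $z_0\in U$ and put $g=y+xz_0$. Since $w\mapsto gw+x$ is a homeomorphism of $A$, the set
\[W=\{w\in\GL(A):gw+x\in\GL(A)\}\]
is an intersection of two dense open subsets of $A$, and so is dense. Inversion is a homeomorphism of $\GL(A)$, so $W^{-1}$ is dense in $\GL(A)$ and hence in $A$. For $w\in W$, the element
\[y+x(z_0+w^{-1})=(gw+x)w^{-1}\]
is invertible. Therefore $U$ contains the dense set $z_0+W^{-1}$.
\end{proof}

We now apply the lemma to the approximate witnesses of a Cuntz subequivalence.

\begin{proposition}\label{prop:generic}
Let $A$ be a unital $\Cstar$-algebra of stable rank one, and let $a,b\in A_+$ satisfy $a\precsim b$. Then there is a dense $G_\delta$ subset $G(a,b)$ of $A$ such that
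\[a\precsim b(zaz^*)b\qquad\text{for every }z\in G(a,b).\]
\end{proposition}

\begin{proof}
Given $\varepsilon>0$, choose $r\in A$ with $\|rbr^*-a\|<\varepsilon$. Since $(\varepsilon-a)_++a\ge\varepsilon$, the element $(\varepsilon-a)_++rbr^*$ is invertible. Hence the open set
\[U_\varepsilon=\{z\in A:(\varepsilon-a)_++rbz\in\GL(A)\}\]
contains $r^*$, and it is dense by Lemma~\ref{lem:invertible}. Let $z\in U_\varepsilon$ and put $g=(\varepsilon-a)_++rbz$. As $g$ is invertible and $(\varepsilon-a)_+$ is orthogonal to $(a-\varepsilon)_+$, we get
\[(a-\varepsilon)_+\sim g(a-\varepsilon)_+g^*=rbz(a-\varepsilon)_+z^*br^*\le rb(zaz^*)br^*\precsim b(zaz^*)b.\]
By the Baire category theorem, $G(a,b)=\bigcap_{n\ge1}U_{1/n}$ is a dense $G_\delta$ set. For $z$ in this set, $(a-1/n)_+\precsim b(zaz^*)b$ holds for all $n$, and letting $n\to\infty$ gives $a\precsim b(zaz^*)b$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

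We restate the two theorems and prove them, beginning with the stable rank one case.

\begin{customthm}{II}
If $A$ is any $\Cstar$-algebra of stable rank one, then $\{b\in A_+:b\sim a\}$ is path-connected for every $a\in A_+$.
\end{customthm}

\begin{proof}
Suppose first that $A$ is unital, and let $b\sim a$. By Proposition~\ref{prop:generic} and the Baire category theorem, there exists $z\in G(a,a)\cap G(a,b)$. The element $c=zaz^*$ satisfies
\[c\precsim a\precsim aca\qquad\text{and}\qquad c\precsim a\sim b\sim a\precsim bcb.\]
Lemma~\ref{lem:path} therefore joins $c$ to $a$, and also $c$ to $b$, within the class of $a$.

If $A$ is nonunital, apply the unital case to its unitization $\widetilde A$. This does not change the class of $a$. Indeed, any positive element of $\widetilde A$ that is Cuntz subequivalent to $a$ lies in the closed ideal $A$. Moreover, $\precsim$ has the same meaning in $A$ and $\widetilde A$ for elements of $A_+$, since $rxr^*=\lim_k(rx^{1/k})x(rx^{1/k})^*$ and $rx^{1/k}\in A$ whenever $x\in A_+$ and $r\in\widetilde A$.
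\end{proof}

\begin{customthm}{I}
If $A$ is a unital, simple, separable, and pure $\Cstar$-algebra, then $\{b\in A_+:b\sim a\}$ is path-connected for every $a\in A_+$.
\end{customthm}

\begin{proof}
If $A$ has stable rank one, apply Theorem~\ref{thm:sr1}. Otherwise, Theorem~\ref{thm:Lin} shows that the only Cuntz classes in $A_+$ are $\{0\}$ and $A_+\setminus\{0\}$, and both of these sets are convex.
\end{proof}

\end{document}
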